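\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\cO{\mathcal{O}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Teissier's inequality for log canonical thresholds]{A short proof of Teissier's inequality for log canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque and Musta\c{t}\u{a} bounded from below the log canonical threshold of an isolated hypersurface singularity, using the threshold of a hyperplane section and Teissier's invariant $\theta$. We give a short proof of their theorem that involves neither Hodge theory nor deformations of the singularity. It combines Inversion of Adjunction with an integration by parts and a reduction modulo $p$.
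\end{abstract}

\maketitle

\section{The statement of the result}

Let $f$ be a nonzero regular function on a smooth complex algebraic variety $X$ of dimension $n$, and let $P$ be a point with $f(P)=0$. We write $\frm_P$ for the ideal of $P$ and $J_f$ for the ideal locally generated by the partial derivatives of $f$. Throughout, $f$ has an isolated singularity at $P$, in the sense that $J_f$ has no zeros in a punctured neighborhood of $P$. Teissier's invariant $\theta_P(f)$ from \cite{Tei77}, whose definition is recalled in the next section, measures how fast $J_f$ can vanish compared to $\frm_P$.

Teissier's conjecture \cite{Tei80}, in its form for one hypersurface, says that the Arnold exponent of $f$ drops by at least $1/(1+\theta_P(f))$ upon restriction to a smooth hypersurface through $P$. Loeser \cite{Loe84} obtained this with $\lceil\theta_P(f)\rceil$ in place of $\theta_P(f)$. Elduque and Musta\c{t}\u{a} \cite{EM} proved the following version for log canonical thresholds, and Dirks and Musta\c{t}\u{a} \cite{DM} then settled the conjecture itself.

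\begin{thm}\label{thm_main}
Suppose that $f$ has an isolated singularity at $P$. For every smooth hypersurface $H\subseteq X$ through $P$ with $f\vert_H\neq 0$, we have
$$\lct_P(f)\geq\min\left\{\lct_P(f\vert_H)+\frac{1}{1+\theta_P(f)},\,1\right\}.$$
\end{thm}

Both \cite{EM} and \cite{DM} carry out Loeser's deformation argument on a cyclic cover of $X$, and both depend on Varchenko's theorem \cite{Var} that the spectrum is constant in families with constant Milnor number. The first paper also needs the relation between the spectrum and multiplier ideals \cite{Bud}, together with the behavior of these ideals under sums, finite maps, and in families. The second one uses mixed Hodge modules. Kim \cite{Kim} proved a related bound by other methods, but it concerns the larger invariant $\lct_P(\frm_PJ_f)$.

The purpose of this note is to give a direct proof of Theorem~\ref{thm_main}. The only results from singularity theory that we use are the existence of log resolutions and Inversion of Adjunction.

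The idea is the following. We may assume that $\lct_P(f)<1$ and that $H$ is defined by a coordinate $x_n$. By Inversion of Adjunction, it suffices to find a divisor $E$ computing $\lct_P(f)$ such that
\begin{equation}\label{eq_key}
\ord_E(f)\leq\big(1+\theta_P(f)\big)\cdot\ord_E(x_n).
\end{equation}
Integration by parts shows that $E$ imposes a condition on every differential operator that annihilates $f^sx_n^t$. Modulo a prime $p$, each equation of the graph of $d\log(f^sx_n^t)$ gives such an operator, and for almost all $p$ this operator lifts to characteristic $0$. It follows that the closure $W$ of the graph contains a certain point determined by $E$. We then read off (\ref{eq_key}) from an arc in $W$ through that point.

\begin{rmk}
Each of these steps has antecedents. The integration by parts adapts the proof that $-\lct_P(f)$ is a root of the Bernstein--Sato polynomial \cite[Theorem~10.6]{Kol}, which was extended to several functions in \cite{CL} and \cite{BVV}. The variety $W$ is known to be the characteristic variety of the module generated by $f^sx_n^t$ (see \cite{Kas} for one function, and \cite{BBMM}, \cite{BMM}, which build on work of Kashiwara--Kawai and Sabbah, for several). Lemma~\ref{lem2} below could be deduced from Lemma~\ref{lem1} and this fact, but we prove it from scratch. We do so with $p$-curvature, in the spirit of the $p$-supports of \cite{Kon} and \cite{Bit}; the shift in the exponents and the expression $s^p-s$ play a similar role in \cite{EV}. For the link between slopes such as $\ord_E(f)/\ord_E(x_n)$ and critical loci, see \cite{Loe89}, \cite{Mai}, and \cite{SV}. Our computation along an arc is close to \cite[Section~2]{SV} and to the use of polar curves in \cite{Tei77}.
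\end{rmk}

\section{Proof of the theorem}

We first recall that, in the form used in \cite{EM}, Teissier's invariant is
$$\theta_P(f)=\sup_G\frac{\ord_G(J_f)}{\ord_G(\frm_P)},$$
the supremum being over the prime divisors $G$ over $X$ with center $P$. We will only need the following consequence: if $\gamma\colon{\rm Spec}\,\C[[\tau]]\to X$ is a nonconstant arc with $\gamma(0)=P$, then
\begin{equation}\label{eq_arc}
\ord_\gamma(J_f)\leq\theta_P(f)\cdot\ord_\gamma(\frm_P).
\end{equation}
To see this, shrink $X$ so that $J_f$ has no zeros outside $P$, and take a log resolution of $\frm_PJ_f$ that is an isomorphism over $X\smallsetminus\{P\}$. On it, $J_f$ and $\frm_P$ define divisors $G_1$ and $G_2$, and $\theta_P(f)G_2-G_1$ is effective. Pulling back this divisor by the lift of $\gamma$ gives (\ref{eq_arc}).

\begin{setup}\label{setup}
Suppose that $\lct_P(f)<1$ and that $H$ is a smooth hypersurface through $P$. After shrinking $X$, we may assume that $X$ is affine, that $J_f$ has no zeros outside $P$, and that there is an \'etale map $(x_1,\ldots,x_n)\colon X\to\C^n$ taking $P$ to $0$, with $H$ defined by $x_n$. We put $\partial_i=\partial/\partial x_i$ and $g=fx_n$.

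Fix a log resolution $Y\to X$ of $g$. Let $E_1,\ldots,E_r$ be the prime divisors on $Y$ that are exceptional or along which $g$ vanishes, and put
$$a_j=\ord_{E_j}(f),\qquad b_j=\ord_{E_j}(x_n),\qquad k_j=1+\ord_{E_j}(K_{Y/X}).$$
Since $f$ defines a smooth divisor away from $P$, we have $k_j\geq a_j$ unless $E_j$ has center $P$. As $\lct_P(f)<1$, it follows that $\lct_P(f)=\min_{a_j>0}k_j/a_j$ and that every $E_j$ achieving this minimum has center $P$. Among the divisors achieving it, we choose one for which $b_j/a_j$ is smallest. We call it $E$ and denote its three invariants by $a$, $b$, $k$. These are positive integers, and $\lct_P(f)=k/a$.

Let $s$ and $t$ be variables and let $D$ be the ring of differential operators on $X$ with coefficients in $\cO_X(X)[s,t]$. Every $A\in D$ can be written uniquely with the derivatives on the \emph{left}:
$$A=\sum_\alpha\partial^\alpha\circ A_\alpha,\qquad A_\alpha\in\cO_X(X)[s,t].$$
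The ring $D$ acts on the free $\cO_X(X)[1/g][s,t]$-module generated by the symbol $F=f^sx_n^t$, by
$$\partial_i(hF)=\big(\partial_i(h)+\omega_ih\big)F,\qquad\text{where}\qquad\omega_i=s\frac{\partial_i(f)}{f}+t\frac{\partial_i(x_n)}{x_n}.$$
Finally, we let $W\subseteq X\times\C^n\times\C^2$ be the Zariski closure of
$$W^\circ=\{(x,\xi,s,t)\mid g(x)\neq 0\ \text{ and }\ \xi_i=\omega_i(x,s,t)\ \text{ for }1\leq i\leq n\}.$$
\end{setup}

We start with the condition that $E$ imposes on the annihilator of $F$.

\begin{lem}\label{lem1}
In Set-up~\ref{setup}, if $A\in D$ and $AF=0$, then the polynomial $A_0(P,s,t)\in\C[s,t]$ vanishes on the line $as+bt+k=0$.
\end{lem}

\begin{proof}
For $(s,t)\in\C^2$, let $u_{s,t}=|f|^{2s}|x_n|^{2t}$. By the change of variables formula for $Y\to X$, this function is locally integrable on $X$ precisely when $(s,t)$ lies in the convex open set
$$\Omega=\{(s,t)\in\C^2\mid a_j{\rm Re}(s)+b_j{\rm Re}(t)+k_j>0\ \text{ for all }j\}.$$
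We use the $x_i$ to identify a Euclidean neighborhood of $P$ with a ball in $\C^n$. Let $\varphi$ be a smooth function with compact support in this ball, equal to $1$ near $P$.

The $\partial_i$ are holomorphic derivatives, so $\partial_i(u_{s,t})=\omega_iu_{s,t}$ where $g\neq 0$. Hence $Au_{s,t}=0$ on this dense set. When ${\rm Re}(s)$ and ${\rm Re}(t)$ are large, $u_{s,t}$ has continuous derivatives up to the order of $A$ everywhere, and integration by parts gives
\begin{equation}\label{eq_parts}
\int\Big(\sum_\alpha(-1)^{|\alpha|}A_\alpha(x,s,t)\,\partial^\alpha(\varphi)\Big)u_{s,t}\,dV=0.
\end{equation}
The left-hand side is holomorphic on $\Omega$, so (\ref{eq_parts}) holds on all of $\Omega$.

Fix a small real $t>0$ and put $s_0=-(k+bt)/a$. Since $k/a<1$, we have $s_0>-1$, and our choice of $E$ gives
$$\{s\in\R\mid(s,t)\in\Omega\}=(s_0,\infty).$$
Thus $u_{s_0,t}$ is not locally integrable on $X$. It is locally integrable on $X\smallsetminus\{P\}$, because $s_0>-1$, $t>0$, and $f$ defines a smooth divisor there. Therefore it is not integrable on any neighborhood of $P$.

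Suppose that $A_0(P,s_0,t)\neq 0$. After rescaling $A$, we may assume that this value is $1$. Choose an open neighborhood $U$ of $P$ on which $\varphi=1$ and ${\rm Re}\,A_0(x,s,t)\geq 1/2$ for all $s$ close to $s_0$, and let $s\in\R$ decrease to $s_0$. The contribution of $U$ to (\ref{eq_parts}) has real part at least $\frac12\int_Uu_{s,t}\,dV$, which tends to $\infty$ by Fatou's lemma. The contribution of the compact set ${\rm Supp}(\varphi)\smallsetminus U$ stays bounded, since $u_{s_0,t}$ is integrable there. This contradicts (\ref{eq_parts}).

We conclude that $A_0(P,s,t)$ vanishes on a segment of the line, and hence on the whole line.
\end{proof}

We next convert this into a geometric statement.

\begin{lem}\label{lem2}
In Set-up~\ref{setup}, the point $w=(P,0,-b,a)$ lies in $W$.
\end{lem}

\begin{proof}
Otherwise there is a polynomial $Q=\sum_\alpha Q_\alpha\xi^\alpha$, with $Q_\alpha\in\cO_X(X)[s,t]$, that vanishes on $W$ and takes the value $1$ at $w$. In other words,
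\begin{equation}\label{eq_Q}
\sum_\alpha Q_\alpha\omega^\alpha=0\qquad\text{and}\qquad Q_0(P,-b,a)=1.
\end{equation}
We will construct from $Q$ an operator that contradicts Lemma~\ref{lem1}.

Choose a finitely generated subring $\Lambda\subseteq\C$ over which the \'etale map $X\to\C^n$ is defined. Thus $\cO_X(X)=R\otimes_\Lambda\C$ for an \'etale $\Lambda[x_1,\ldots,x_n]$-algebra $R$, and $R\subseteq\cO_X(X)$ by flatness. After enlarging $\Lambda$, we may assume that $f\in R$, that all $Q_\alpha$ lie in $R[s,t]$, and that $h(P)\in\Lambda$ for all $h\in R$. The $\partial_i$ preserve $R$. We put
$$S=R[1/g][s,t],\qquad N=S\cdot F,\qquad D_R=\bigoplus_\alpha\partial^\alpha\circ R[s,t]\subseteq D.$$
The ring $D_R$ is left Noetherian, since its associated graded ring for the order filtration is a polynomial ring over $R$.

\smallskip
\noindent\emph{Step 1: the choice of a prime.}
The module $N$ is the increasing union of the submodules $M_j=D_R\cdot g^{-j}F$, for $j\geq 0$. The additive bijection
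$$N\to N,\qquad h(s,t)F\mapsto h(s+1,t+1)gF$$
is $R$-linear and commutes with the $\partial_i$, so it maps $M_{j+1}$ onto $M_j$. Hence each $M_{j+1}/M_j$ is isomorphic to $M_1/M_0$ as an abelian group. The torsion subgroup of $M_1/M_0$ is a submodule of a cyclic $D_R$-module. It is therefore finitely generated over $D_R$, and so it is killed by some positive integer $m$. It follows that $N/M_0$ has no $p$-torsion if $p$ is a prime not dividing $m$.

The quotient of $\Lambda[1/(am)]$ by a maximal ideal is a finite field. We may thus fix a prime $p\nmid am$ and a ring homomorphism $\rho\colon\Lambda[1/(am)]\to\overline{\F}_p$.

\smallskip
\noindent\emph{Step 2: an operator that annihilates $F$.}
For $h=\sum h_{ij}s^it^j\in S$, with $h_{ij}\in R[1/g]$, put
$$\Phi(h)=\sum h_{ij}^p(s^p-s)^i(t^p-t)^j.$$
Then $\Phi$ induces a ring endomorphism of $S/pS$. We claim that $\partial_i^p$ acts on $N/pN$ as multiplication by $\Phi(\omega_i)$.

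On $S/pS$ we have $\partial_i^p=0$, since this is a derivation that kills $\Lambda[x_1,\ldots,x_n,s,t]$, over which $S$ is \'etale. Recall Jacobson's identity (see \cite[\S7.1]{Katz}): if $\delta$ is a derivation of a commutative $\F_p$-algebra and $v$ is an element of this algebra, then $(\delta+v)^p=\delta^p+v^p+\delta^{p-1}(v)$ as operators. If $v=\partial_i(h)/h$ for a unit $h$ of $S/pS$, then $\partial_i+v=h^{-1}\circ\partial_i\circ h$ has $p$-th power $0$, so $\partial_i^{p-1}(v)=-v^p$. Using this for $h=f$ and $h=x_n$, we get on $S/pS$
$$(\partial_i+\omega_i)^p=\omega_i^p+\partial_i^{p-1}(\omega_i)=(s^p-s)\left(\frac{\partial_i(f)}{f}\right)^p+(t^p-t)\left(\frac{\partial_i(x_n)}{x_n}\right)^p=\Phi(\omega_i),$$
as claimed.

Now let $B=\sum_\alpha\partial^{p\alpha}\circ\Phi(Q_\alpha)\in D_R$. By the claim and (\ref{eq_Q}),
$$BF\equiv\Phi\Big(\sum_\alpha Q_\alpha\omega^\alpha\Big)F=0\pmod{pN}.$$
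Since $BF\in M_0$ and $N/M_0$ has no $p$-torsion, we can write $BF=pB'F$ with $B'\in D_R$. The operator $A=B-pB'\in D_R$ therefore satisfies
$$AF=0\qquad\text{and}\qquad A_0\equiv\Phi(Q_0)\pmod{pR[s,t]}.$$

\smallskip
\noindent\emph{Step 3: the contradiction.}
By Lemma~\ref{lem1}, the polynomial $A_0(P,-\frac ka-bz,az)\in\Lambda[1/a][z]$ is zero. We apply $\rho$ to its coefficients and evaluate at an element $z\in\overline{\F}_p$ with $z^p-z=1$. For $s=-\frac ka-bz$ and $t=az$, we have $s^p-s=-b$ and $t^p-t=a$, and both of these values lie in $\F_p$. By the definition of $\Phi$ and (\ref{eq_Q}), we obtain
$$0=\rho\big(Q_0(P,-b,a)\big)^p=1,$$
which is absurd.
\end{proof}

The invariant $\theta_P(f)$ enters only in the last lemma, which gives (\ref{eq_key}).

\begin{lem}\label{lem3}
In Set-up~\ref{setup}, we have $a\leq\big(1+\theta_P(f)\big)b$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem2}, there is an irreducible curve in $W$ that passes through $w$ and meets the dense open subset $W^\circ$. Its normalization gives an arc $\big(\gamma(\tau),\xi(\tau),s(\tau),t(\tau)\big)$ in $W$, with closed point $w$ and generic point in $W^\circ$. The orders $\mu=\ord_\gamma(f)$ and $\nu=\ord_\gamma(x_n)$ are then finite and positive, and in $\C((\tau))$ we have
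\begin{equation}\label{eq_xi}
\xi_i(\tau)=s(\tau)\frac{\partial_i(f)\circ\gamma}{f\circ\gamma}+t(\tau)\frac{\partial_i(x_n)}{x_n\circ\gamma}\qquad\text{for}\quad 1\leq i\leq n.
\end{equation}
Multiplying by $(x_i\circ\gamma)'$ and summing over $i$, we see that
$$s(\tau)\frac{(f\circ\gamma)'}{f\circ\gamma}+t(\tau)\frac{(x_n\circ\gamma)'}{x_n\circ\gamma}\in\C[[\tau]].$$
The residue of this series is $-b\mu+a\nu$, hence $a/b=\mu/\nu$.

On the other hand, $s(\tau)$ is a unit, since $s(0)=-b\neq 0$. Thus (\ref{eq_xi}) shows that $\ord_\gamma\big(\partial_i(f)\big)\geq\mu-\nu$ for every $i$. Together with (\ref{eq_arc}), this gives
$$\mu-\nu\leq\ord_\gamma(J_f)\leq\theta_P(f)\cdot\ord_\gamma(\frm_P)\leq\theta_P(f)\cdot\nu.$$
Therefore $a/b=\mu/\nu\leq 1+\theta_P(f)$.
\end{proof}

The theorem now follows at once.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
There is nothing to prove if $\lct_P(f)\geq 1$, so we may place ourselves in Set-up~\ref{setup}. Inversion of Adjunction \cite[Theorem~7.5]{Kol} says that for every rational $\lambda$ with $0<\lambda<\lct_P(f\vert_H)$, the pair $\big(X,H+\lambda\cdot{\rm div}(f)\big)$ is log canonical in a neighborhood of $P$. Since $E$ has center $P$, this gives $k\geq b+\lambda a$. Letting $\lambda$ tend to $\lct_P(f\vert_H)$ and using Lemma~\ref{lem3}, we get
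\[
\lct_P(f)=\frac ka\geq\lct_P(f\vert_H)+\frac ba\geq\lct_P(f\vert_H)+\frac{1}{1+\theta_P(f)}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk_all}
The argument shows a little more: if $\lct_P(f)<1$, then \emph{every} divisor $G$ computing $\lct_P(f)$ satisfies
$$\ord_G(f)\leq\big(1+\theta_P(f)\big)\cdot\ord_G(\frm_P).$$
Indeed, $G$ has center $P$, so we can number the coordinates such that $\ord_G(x_n)=\ord_G(\frm_P)$. In Set-up~\ref{setup}, take $H=(x_n=0)$ and a resolution on which $G$ appears. Then $\ord_G(\frm_P)/\ord_G(f)\geq b/a$ by the choice of $E$, and Lemma~\ref{lem3} applies.
\end{rmk}

\section{Examples}

We close with two examples. The first one illustrates the three lemmas and explains why we pass from the divisor $E$ to an arc.

\begin{eg}
Let $f=x_1^2+x_2^3$, let $P$ be the origin of $\C^2$, and let $H=(x_2=0)$. Then $J_f=(x_1,x_2^2)$ and $\theta_P(f)=2$. The valuation $\ord_E$ is monomial, with weights $(3,2)$, so $(a,b,k)=(6,2,5)$. The Euler operator
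$$A=3\partial_1\circ x_1+2\partial_2\circ x_2-(6s+2t+5)$$
annihilates $F$, and $A_0$ is an equation of the line in Lemma~\ref{lem1}. An arc in $W$ through $w$ is given by $\gamma(\tau)=(0,\tau)$, $\xi=0$, and $(s,t)=(-2,6)$. Along it we have $\mu=3$, $\nu=1$, and $\ord_\gamma(J_f)=2$. Lemma~\ref{lem3} and Theorem~\ref{thm_main} are both equalities here, the latter reading $\frac56=\frac12+\frac13$.

Note that $\ord_E(f)-\ord_E(x_2)=4>3=\ord_E(J_f)$. Thus the inequality $\mu-\nu\leq\ord_\gamma(J_f)$ would fail with $E$ in place of $\gamma$.
\end{eg}

The second example shows that the hypothesis $\lct_P(f)<1$ in Remark~\ref{rmk_all} cannot be dropped.

\begin{eg}
If $f=x_1x_2$ and $P$ is the origin of $\C^2$, then $\lct_P(f)=\theta_P(f)=1$. For every positive integer $d$, the divisor $G$ given by the monomial valuation with weights $(1,d)$ computes $\lct_P(f)$. The ratio $\ord_G(f)/\ord_G(\frm_P)=d+1$ is unbounded.
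\end{eg}

\end{document}
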